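\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
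\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Modularity lifting by traces]{From potential modularity to modularity lifting, by traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $F$ be a totally real field and $p\ge7$. Dieulefait has shown that a regular two-dimensional $p$-adic representation of $G_F$ which is both potentially modular and residually modular is modular, under a hypothesis on its residual image. We give a short proof. The trace of an operator on a patched module is the integral, against a bounded measure, of the character of the coefficient representation. Every such character is a uniform limit of locally constant class functions, so the support of the patched module in any weight is determined by its cycles in weight two. These are products of local cycles. A local component can therefore be moved from one totally real field to another, and the theorem follows. The proof makes no use of tensor products of Galois representations, potential automorphy theorems or Serre weights, and it uses modularity lifting only in the potentially Barsotti--Tate case.
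\end{abstract}
\maketitle

\section{Introduction}
\subsection{The results}
The purpose of this paper is to give a simpler proof of the following theorem of Dieulefait. The statement combines Theorems 1.1, 1.2 and 9.1 of \cite{Die26a}, which are its crystalline, potentially crystalline and potentially semistable cases.

\begin{thm}\label{thm:main}
Fix a totally real field $F$ and a prime $p\ge7$. Suppose that $\rho\colon G_F\to\GL_2(\Qbar_p)$ is continuous and finitely ramified, and that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item at each place above $p$, $\rho$ is potentially semistable, and its two Hodge--Tate weights at each embedding are different;
\item there is a finite Galois totally real extension $F'/F$ such that $\rho|_{G_{F'}}$ is modular;
\item the reduction $\bar\rho$ is modular, its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible, and the projective image of this restriction is not dihedral.
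\end{enumerate}
Then $\rho\simeq\rho_\pi$ for a Hilbert eigenform $\pi$ over $F$.
\end{thm}

We deduce it from a slightly more general statement.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main} remains true when \textup{(3)} is replaced by:
\begin{enumerate}
\item[\textup{(3$'$)}] $\bar\rho$ is modular, and it is absolutely irreducible on $G_{F'(\zeta_p)}$, with $F'$ as in \textup{(2)}.
\end{enumerate}
\end{thm}

\begin{rem}[On the statements]
(a) The prime $p$ may ramify arbitrarily in $F$ and in $F'$. As in \cite{Die26a}, the Klein four-group counts as dihedral.

(b) The assertions of \cite{Die26a} about the weight and level of $\pi$ follow from $\rho\simeq\rho_\pi$ by local-global compatibility, recalled in (I1) below. If $\rho$ is crystalline above $p$ with Hodge--Tate weights $0,k-1$, then $\pi$ has parallel weight $k$ and level prime to $p$. In general $\pi_v$ corresponds to the Weil--Deligne representation of $\rho|_{G_{F_v}}$, so it contains the type attached to that representation in the appendix to \cite{BM02}.
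\end{rem}

\subsection{The idea}
Let $H$ be a small open subgroup of $\SL_2(F\otimes\Q_p)$. Patching at infinite level produces a module $M$ over $R[[H]]$, where $R$ is a power series ring over the product of the local lifting rings. It is finite free over $\Lambda[[H]]$, where $\Lambda$ is a power series ring over the coefficients. Each continuous representation $V$ of $H$ gives a finite $R$-module $M(V)$. To prove that $\rho$ is modular, one has to show that its point lies in the support of $M(V)$, for $V$ the algebraic representation given by its weights.

An element $t\in R$ acts on $M$ by a matrix over $\Lambda[[H]]$. The sum of the diagonal entries is a measure $\mu_t$ on $H$, and
\[
\tr_\Lambda\bigl(t\mid M(V)\bigr)=\int_H\chi_V\,d\mu_t ,
\]
where $\chi_V$ is the character of $V$. The left-hand side, as a function of $t$, carries the same information as the cycle of $M(V)$ in characteristic zero. The right-hand side is continuous in $\chi_V$, which is a uniform limit of linear combinations of characters of smooth representations. So the cycles for smooth $V$, which come from forms of weight two, determine the cycles for all $V$.

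In weight two the cycle is known from the potentially Barsotti--Tate theory, and it is a product of local factors. Take two fields, each with a chosen place, such that the completions and the local residual representations agree. The product of the two patched modules then has weight two cycles that are symmetric in the two places. Hence the same symmetry holds in every weight. We apply this to $F$ and to the decomposition field $L\subset F'$ of a place above $v$. The representation $\rho$ is modular over $L$ by soluble descent, and the symmetry carries its local point at $v$ from $L$ to $F$.

\subsection{Antecedents of the trace argument}
The plan of comparing patched modules over $F$ and over a field where $\rho$ is modular, by means of local cycles computed in weight two, is due to Dieulefait \cite{Die26b,Die26a}. We also follow him in twisting all lifts to a common determinant. His cycles, like those of Kisin \cite{Kis09b}, Gee and Kisin \cite{GK14}, and Emerton and Gee \cite{EG14}, lie in the special fibre, where different components may become indistinguishable. This is dealt with by a multiplicity-free hypothesis in \cite{Die26b}. In \cite{Die26a}, the only earlier proof of Theorem~\ref{thm:main} that we know, it is dealt with by proving the modularity of lifts with mixed local components, through automorphy lifting for $\GL_4$. Earlier, Calegari, Emerton and Gee \cite{CEG} exchanged local components by means of tensor products, with potential automorphy as the conclusion. By geometric methods, Jiang \cite{Jia26} proves modularity without hypothesis (2) for certain parallel weights, when $p$ is inert and $\bar\rho$ satisfies local genericity conditions.

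Most of our ingredients are familiar. Patching at infinite level comes from \cite{CEGGPS}; see also \cite{Sch18,GN22}. Lemma~\ref{lem:common} is an elementary relative of the miracle flatness arguments of \cite{GN22}. The measure $\mu_t$ represents the Hattori--Stallings trace \cite{Hat65,Sta65}. The principle that weight two and arbitrary level at $p$ control all weights goes back to Shimura and Hida; see \cite{Hid88}, and \cite{EP20} for a version with types. The computation of ranks at regular points follows Diamond \cite{Dia97} and Kisin \cite{Kis09a}. Descent to decomposition fields is borrowed from the construction of compatible systems \cite{Die04}, \cite[\S5.5]{BLGGT}. What we believe to be new is the use of traces to compare cycles in characteristic zero (Proposition~\ref{prop:limit}) and the resulting exchange property (Proposition~\ref{prop:exchange}).

\subsection{Organization}
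The quoted results are listed in Section~\ref{sec:inputs}. The trace argument, which is pure algebra, occupies Section~\ref{sec:traces}. We recall the construction of the patched module in Section~\ref{sec:patching} and compute its cycles in weight two in Section~\ref{sec:two}. The exchange property is proved in Section~\ref{sec:exchange}, and the two theorems in Section~\ref{sec:proof}.

\subsection{Conventions}
Throughout, $p\ge7$ and an isomorphism $\Qbar_p\simeq\mathbf C$ is fixed. The coefficient field $E\subset\Qbar_p$ is a sufficiently large finite extension of $\Q_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. A \emph{point} of a complete local noetherian $\cO$-algebra $R$ is a local $\cO$-homomorphism $x$ from $R$ to the integers of a finite extension of $E$ in $\Qbar_p$. The \emph{fibre} of a finite $R$-module $P$ at $x$ is $P\otimes_{R,x}\Qbar_p$. It is non-zero exactly when $x\in\Supp P$.

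Frobenius elements are geometric and correspond to uniformizers, and the cyclotomic character $\eps$ is given the Hodge--Tate weight $-1$. We write $\cO_v$ for the integers of $F_v$ and $q_v$ for the order of its residue field. An \emph{eigenform} over $F$ is a regular algebraic cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$. It has weights $k_\kappa\ge2$, indexed by the embeddings $\kappa\colon F\to\Qbar_p$, and a Galois representation $\rho_\pi$, in which $\Frob_v$ has characteristic polynomial $X^2-T_vX+q_vS_v$ for almost all $v$. \emph{Modular} means isomorphic to some $\rho_\pi$, or to its reduction. We say that $\pi$ has \emph{weight two} if it is cohomological for the trivial coefficients; then $\rho_\pi$ has Hodge--Tate weights $0,1$.

For a two-dimensional representation $\bar r$ over $\F$ of a local or global Galois group, $\psi$ denotes the Teichm\"uller lift of $\bar\eps\det\bar r$. \emph{All lifting and deformation rings have determinant $\psi\eps^{-1}$.} Since $p$ is odd, any lift $r$ of $\bar r$ to $\cO$ has a unique twist
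\[
r^\natural=r\otimes\nu,\qquad \nu\equiv1\bmod\varpi,
\]
with this determinant. The formation of $r^\natural$ commutes with restriction.

\section{Results used}\label{sec:inputs}
\begin{enumerate}[label=\textup{(I\arabic*)},leftmargin=3em]
\item \emph{Local-global compatibility} \cite{Car86,Tay89,Kis08,Ski09}. The representation $\rho_\pi$ is totally odd. It is potentially semistable above $p$, and its Hodge--Tate weights at $\kappa$ differ by $k_\kappa-1$. At each finite place $v$, its Frobenius-semisimplified Weil--Deligne representation corresponds to $\pi_v$, which is infinite-dimensional.

\item \emph{Soluble extensions.} Let $L'/L$ be a soluble Galois extension of totally real fields, and $r$ a two-dimensional $p$-adic representation of $G_L$ which is irreducible on $G_{L'}$. Then $r$ is modular if and only if $r|_{G_{L'}}$ is \cite[Lemma 2.2.2]{BLGGT}. One can choose $L'$ with prescribed Galois completions at finitely many finite places, and linearly disjoint from a given finite extension of $L$ \cite[Lemma 4.1.2]{CHT}.

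\item \emph{Local rings in weight two.} Let $K/\Q_\ell$ be finite and $\bar r\colon G_K\to\GL_2(\F)$. If $\ell=p$, consider only the lifts that are potentially semistable with Hodge--Tate weights $0,1$ at all embeddings. The \emph{type} of a lift $x$ is the restriction to inertia of its Weil--Deligne representation, without the monodromy. Let $\pi(x)$ be the irreducible representation of $\GL_2(K)$ attached to $x$. The lifts of type $\tau$ are the points of a reduced $\cO$-flat quotient $R^\tau$ of the lifting ring. By a \emph{component} we mean an irreducible component of some $\Spec R^\tau$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every component has dimension $3$ over $\cO$ if $\ell\ne p$, and $3+[K:\Q_p]$ if $\ell=p$. For $\ell=p$, the potentially crystalline points are the points of a union of components, which we call \emph{potentially Barsotti--Tate}. See \cite[\S1.3]{BLGGT} and \cite[Theorems 3.3.4 and 3.3.8]{Kis08}.
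\item If $\pi(x)$ is infinite-dimensional, then $R^\tau[1/p]$ is formally smooth at $x$. See \cite[Lemma 1.3.2]{BLGGT} and \cite[Lemma 1.1.3, Theorem 1.2.7]{All16}.
\item If $\ell\ne p$, two points as in (b) on the same geometrically integral component have isomorphic restrictions to inertia \cite[Lemma 1.3.4]{BLGGT}.
\end{enumerate}
The references let the determinant vary. This only adds one formal variable, by unramified twisting, as in \cite[Lemma 4.3.1]{EG14}.

The ring of a component is finite over a power series ring, and its rank bounds the number of components into which it can split when $E$ grows. So, for $E$ large, the components of finitely many given rings $R^\tau$ are geometrically integral. The irreducible components of a completed tensor product are then the products of the components of the factors \cite[Lemma 3.3]{BLGHT}.

\item \emph{Potentially Barsotti--Tate lifts.} Let $F$ be totally real, and let $\bar r\colon G_F\to\GL_2(\F)$ be modular and absolutely irreducible on $G_{F(\zeta_p)}$. Let $S$ be a finite set of finite places containing those above $p$ and those where $\bar r$ ramifies. For each $v\in S$ choose a component $C_v$ for $\bar r|_{G_{F_v}}$, potentially Barsotti--Tate if $v\mid p$. Then there is an eigenform $\pi$ of weight two such that $\rho_\pi$ is a lift of $\bar r$ of determinant $\psi\eps^{-1}$, is unramified outside $S$, and lies on $C_v$ for all $v\in S$.

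This is the result of \cite[\S3]{Gee11}, which rests on the lifting theorem of \cite{Kis09a,Gee06}; the ordinary lifts required there are supplied by \cite[Theorem 2.1.2]{BLGG13}. (The existence of a Galois lift on the $C_v$ is also the weight two case of \cite[Theorem 1.1.1]{EGPZ}.)

\item \emph{Definite quaternion algebras} \cite[\S1]{Tay06}, \cite[\S3.2]{Eme06}. Let $[F:\Q]$ be even, and let $D/F$ be the quaternion algebra ramified exactly at the infinite places. Identify $(D\otimes_F\A_F^\infty)^\times$ with $\GL_2(\A_F^\infty)$. This group acts through its component at $p$ on
\[
W=\textstyle\bigotimes_\kappa\bigl(\Sym^{k_\kappa-2}E^2\otimes\det^{m_\kappa}\bigr),\qquad k_\kappa+2m_\kappa\text{ independent of }\kappa .
\]
Consider the linear maps from $W$ to the continuous functions $D^\times\backslash\GL_2(\A_F^\infty)\to E$ that are equivariant for some compact open subgroup. By the Jacquet--Langlands correspondence they form, over $\Qbar_p$, the direct sum of the $\pi^\infty$, each taken once, for the eigenforms $\pi$ of the weight defined by $W$, together with some characters if $\dim W=1$. Every eigenform with weights $(k_\kappa)$ occurs for some $(m_\kappa)$, and the trivial $W$ gives weight two. The characters have the Hecke eigenvalues of reducible Galois representations.

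\item \emph{Taylor--Wiles primes} \cite[Proposition 3.2.5]{Kis09a}. Let $F,\bar r,S$ be as in (I4), with $\bar r$ unramified outside $p$. Let $R_v$ be the full lifting ring of $\bar r|_{G_{F_v}}$, and $R^{\rm loc}=\widehat\bigotimes_{v\in S}R_v$. For a finite set $Q$ of places outside $S$, let $R_Q$ classify the deformations unramified outside $S\cup Q$. Adding frames at $S$ gives an $R^{\rm loc}$-algebra $R_Q^\square\simeq R_Q[[z_1,\dots,z_{4|S|-1}]]$. There is an integer $h$ with the following property. For each $n\ge1$ there is a set $Q_n$ of $h$ places $v\notin S$, with $q_v\equiv1\bmod p^n$ and with $\bar r(\Frob_v)$ having distinct eigenvalues, such that $R_{Q_n}^\square$ is topologically generated over $R^{\rm loc}$ by $g=h+|S|-1-[F:\Q]$ elements.
\end{enumerate}

\section{Cycles and traces}\label{sec:traces}
Let $R$ be a complete local noetherian $\cO$-algebra with residue field $\F$, and $H$ a $p$-adic analytic pro-$p$ group. A \emph{coefficient module} is a finite free $\cO$-module $V$ with a continuous action of $H$. Its character is $\chi_V$, and it is \emph{smooth} if the action has open kernel.

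\begin{defn}\label{def:patched}
Let $\Lambda$ be the power series ring in $d$ variables over $\cO$. A compact right $R[[H]]$-module $M$ is \emph{$d$-free} if there is a local $\cO$-algebra homomorphism $\Lambda\to R$ for which $M$ is finite free over $\Lambda[[H]]$.
\end{defn}

For such an $M$ put $M(V)=M\otimes_{\cO[[H]]}V$. This $R$-module is finite free over $\Lambda$. So it is zero or Cohen--Macaulay of dimension $d+1$, and the minimal primes $\fp$ of its support are the primes of its support lying over $(0)\subset\Lambda$. For each of them, $\Lambda\to R/\fp$ is finite and injective. The \emph{cycle} of $M(V)$ is the sum over these primes
\[
Z(M(V))=\sum_\fp\operatorname{length}_{R_\fp}\bigl(M(V)_\fp\bigr)\,[\fp].
\]
It depends on $V$ only through $V[1/p]$, and its definition does not involve $\Lambda\to R$.

A locally constant class function $f\colon H\to\Qbar_p$ is uniquely a finite linear combination $\sum c_\sigma\chi_\sigma$ of characters of irreducible smooth representations. We put
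\[
Z(M,f)=\sum_\sigma c_\sigma\,Z(M(\sigma)).
\]
To form this cycle we extend scalars to a finite extension of $E$ over which the $\sigma$ and the $c_\sigma$ are defined, and choose lattices. An equality between such cycles is understood to hold over every sufficiently large finite extension, depending on $f$.

\begin{lem}\label{lem:common}
If $M$ and $M'$ are $d$-free, then there is a single homomorphism $\Lambda\to R$ for which both are finite free over $\Lambda[[H]]$.
\end{lem}
\begin{proof}
We may assume that $M\oplus M'\ne0$. The module of coinvariants $M_H\oplus M'_H$ is $\cO$-flat and Cohen--Macaulay of dimension $d+1$ over $R$. Choose a system of parameters $\varpi,t_1,\dots,t_d$ for it, and send the variables of $\Lambda$ to the $t_i$. The parameters form a regular sequence, so $M_H$ and $M'_H$ are finite free over $\Lambda$ for this new homomorphism.

Lift a basis of $M_H$ to $M$. By Nakayama's lemma we get an exact sequence
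\[
0\to J\to\Lambda[[H]]^{e}\to M\to0
\]
in which the surjection is an isomorphism on $H$-coinvariants. As an $\cO[[H]]$-module, $M$ is a product of copies of $\cO[[H]]$, because it is $d$-free. It is therefore projective among compact $\cO[[H]]$-modules, and the sequence splits over $\cO[[H]]$. Thus $J_H=0$, and $J=0$ since $H$ is pro-$p$. The same applies to $M'$.
\end{proof}

\begin{prop}[Passage to the limit]\label{prop:limit}
Let $M$ and $M'$ be $d$-free, and let $V$ be a coefficient module. Suppose that $\chi_V$ is a uniform limit of locally constant class functions $f_n$ with $Z(M,f_n)=Z(M',f_n)$. Then $Z(M(V))=Z(M'(V))$. In particular $M(V)$ and $M'(V)$ have the same support.
\end{prop}
\begin{proof}
Take $\Lambda\to R$ as in Lemma~\ref{lem:common}, and let $\cK$ be the fraction field of $\Lambda$. Fix a basis of $M$ over $\Lambda[[H]]$. An element $t\in R$ acts by a matrix $(a_{ij})$ over $\Lambda[[H]]$. We view $\mu_t=\sum_i a_{ii}$ as a $\Lambda$-valued measure on $H$, and define $\mu'_t$ from $M'$ in the same way.

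For any coefficient module $W$, the module $M(W)$ is a direct sum of copies of $\Lambda\otimes_\cO W$, on which $t$ acts by the block matrix $(a_{ij})$. Writing $Z(M(W))=\sum m_\fp[\fp]$, we obtain
\begin{equation}\label{eq:trace}
\int_H\chi_W\,d\mu_t=\tr_\Lambda\bigl(t\mid M(W)\bigr)=\sum_\fp m_\fp\Tr_{k(\fp)/\cK}(t).
\end{equation}
The second equality holds because the composition factors of $M(W)\otimes_\Lambda\cK$ over $R\otimes_\Lambda\cK$ are the residue fields $k(\fp)$, with multiplicities $m_\fp$. The formula remains valid, with the same $\mu_t$, after a finite extension of $E$.

Apply \eqref{eq:trace} to $M$ and $M'$, with $W$ running through the smooth representations occurring in $f_n$. The hypothesis gives $\int f_n\,d(\mu_t-\mu'_t)=0$. For each $a\ge1$ we have $f_n\equiv\chi_V\bmod p^a$ when $n$ is large, so $\int\chi_V\,d(\mu_t-\mu'_t)\in p^a\Lambda$. This integral is therefore zero.

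Write $Z(M(V))-Z(M'(V))=\sum n_\fp[\fp]$, a finite sum. By \eqref{eq:trace} for $W=V$, the linear form $\sum n_\fp\Tr_{k(\fp)/\cK}$ vanishes on $R\otimes_\Lambda\cK$. This ring surjects onto $\prod k(\fp)$ by the Chinese remainder theorem. Evaluating on the idempotents of the product gives $n_\fp[k(\fp):\cK]=0$ in $\cK$. As $\cK$ has characteristic zero, all the $n_\fp$ vanish.
\end{proof}

\section{The patched module}\label{sec:patching}
The material of this section is standard.

\begin{defn}
A \emph{setting} $(F,\bar r,N)$ consists of a totally real field $F$ of even degree, a modular representation $\bar r\colon G_F\to\GL_2(\F)$ which is unramified outside $p$ and absolutely irreducible on $G_{F(\zeta_p)}$, and a positive integer $N$ divisible by $p$. We let $S$ be the set of places dividing $N$, and fix a decomposition group at each of them. The \emph{local datum} at $v\in S$ is $(F_v,\bar r|_{G_{F_v}},N)$.
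\end{defn}

Fix a setting. Let $U=\prod U_v\subset\GL_2(\A_F^\infty)$ be the principal congruence subgroup of level $N$, and $U^p$ its part away from $p$. For $v\in S$ put
\[
H_v=U_v\cap\SL_2(F_v)\ \text{ if }v\mid p,\qquad H_v=1\ \text{ if }v\nmid p,\qquad H=\prod_{v\in S}H_v .
\]
For $v\mid p$, the group $H_v$ is pro-$p$ and torsion free, and $U_v=(1+N\cO_v)\times H_v$. The character $\psi$ is totally even, unramified outside $p$ and of order prime to $p$. We view it as a character of $(\A_F^\infty)^\times/F^\times$, trivial on the scalars in $U$.

\subsection{Modular forms}
With $D$ as in (I5), let $\cA$ be the module of continuous functions
\[
D^\times\backslash\GL_2(\A_F^\infty)/U^p\to\cO
\]
with central character $\psi$. The group $H$ acts on it by right translation. For $\gamma\in\GL_2(\A_F^\infty)$ the group $(U(\A_F^\infty)^\times\cap\gamma^{-1}D^\times\gamma)/F^\times$ is finite, and it embeds in $U_vF_v^\times/F_v^\times\simeq H_v$ for $v\mid p$. So it is trivial. It follows that $\cA$ is a finite sum of copies of the module of continuous functions on $H$, and that its $\cO$-dual is finite free over $\cO[[H]]$.

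Let $M_0$ be the direct summand of this dual cut out by the maximal ideal $\fm$ of the Hecke algebra attached to $\bar r$. It is again free, since $\cO[[H]]$ is local. It is an inverse limit of duals of spaces of forms of weight two, so $R_\emptyset$ acts on it, the trace of $\Frob_v$ acting as $T_v$ for $v\notin S$. These traces generate $R_\emptyset$ topologically. For a point $r$ of $R_\emptyset$, let $\cA[r]\subset\cA\otimes_\cO\Qbar_p$ be the subspace on which $T_v=\tr r(\Frob_v)$ for all $v\notin S$. For every coefficient module $V$, duality gives
\begin{equation}\label{eq:fibre}
\bigl(M_0(V)\otimes_{R_\emptyset,r}\Qbar_p\bigr)^\vee=\Hom_H(V,\cA[r]).
\end{equation}

A \emph{regular lift} is a lift $r\colon G_F\to\GL_2(\cO)$ of $\bar r$, of any determinant, which is unramified outside $S$ and potentially semistable above $p$ with Hodge--Tate weights $a_\kappa<b_\kappa$. For such an $r$ define coefficient modules for the $H_v$ by
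\[
V_v(r)=\bigotimes_{\kappa\colon F_v\to E}\Sym^{b_\kappa-a_\kappa-1}\cO^2\ \text{ if }v\mid p,\qquad V_v(r)=\cO\ \text{ if }v\nmid p,
\]
and put $V(r)=\bigotimes_{v\in S}V_v(r)$.

\begin{lem}\label{lem:classical}
Let $r$ be a regular lift. If $\Hom_H(V(r),\cA[r^\natural])\ne0$, then $r$ is modular. Conversely, this space is non-zero if $r\simeq\rho_\pi$ with $(\pi^\infty)^U\ne0$.
\end{lem}
\begin{proof}
Write $r^\natural=r\otimes\nu$. The character $\nu$ has pro-$p$ image and is unramified outside $S$. So it is trivial at infinity and on $\det U^p$. Multiplication by $\nu^{-1}\circ\det$ commutes with $H$. It identifies $\cA[r^\natural]$ with the space of continuous $U^p$-invariant functions having central character $\eps\det r$ and the Hecke eigenvalues of $r$.

Near $1\in(F\otimes\Q_p)^\times$, this central character is $z\mapsto\prod_\kappa\kappa(z)^{1-a_\kappa-b_\kappa}$. The exponent is independent of $\kappa$ because $F$ is totally real, and it has the parity of $b_\kappa-a_\kappa-1$. Hence $V(r)[1/p]$ extends to a representation $W$ as in (I5) with this algebraic central character. The group $H$ and an open subgroup of the centre generate an open subgroup of $\GL_2(F\otimes\Q_p)$. So an $H$-equivariant map from $W$ to the space above is equivariant for a compact open subgroup of $\GL_2(\A_F^\infty)$. Both assertions now follow from (I5), since $r$ is irreducible.
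\end{proof}

\subsection{Patching}
With the notation of (I6), put
\[
R=R^{\rm loc}[[X_1,\dots,X_g]],\qquad d=h+4|S|-1=g+3|S|+[F:\Q].
\]

\begin{prop}\label{prop:patch}
There are a $d$-free $R[[H]]$-module $M$ and a surjection of $R^{\rm loc}$-algebras $\varphi\colon R\to R^\square_\emptyset$ with the following properties, which persist when $E$ is enlarged. Call a point of $R$ \emph{global} if it factors through $\varphi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At a global point with underlying deformation $r$, the fibre of $M(V)$ is dual to $\Hom_H(V,\cA[r])$.
\item Every irreducible component of $\Supp M(V)$ contains a global point.
\item If $\sigma$ is smooth, each $R_v$ acts on $M(\sigma)$ through the reduced quotient defined by a finite union of the $\Spec R_v^\tau$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta_n$ be the maximal $p$-quotient of $\prod_{v\in Q_n}(\cO_v/v)^\times$. Define $M_n$ in the same way as $M_0$, with the usual changes at $v\in Q_n$. The level there consists of the matrices that are upper triangular modulo $v$, with the ratio of the diagonal entries trivial in $\Delta_n$. The ideal $\fm$ is enlarged so that the Hecke operator at $v$ is congruent to a chosen eigenvalue of $\bar r(\Frob_v)$. Then $R_{Q_n}$ acts on $M_n$; the diamond operators act through a homomorphism $\Delta_n\to R_{Q_n}^\times$ which becomes trivial in $R_\emptyset$; and $(M_n)_{\Delta_n}\simeq M_0$ as $R_{Q_n}$-modules. At each finite level above $p$, these facts are in \cite[\S2]{Tay06} and \cite[\S\S2.1--2.2]{Kis09b}. The isomorphisms are given by operators at $Q_n$, so they commute with $H$ and pass to the limit. As the stabilizers are trivial, $M_n$ is free over $\cO[\Delta_n][[H]]$. Its rank is the rank $e$ of $M_0$.

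Let $\Lambda=\cO[[y_1,\dots,y_h,z_1,\dots,z_{4|S|-1}]]$. Sending the $1+y_i$ to generators of the $h$ cyclic factors of $\Delta_n$ identifies $\cO[\Delta_n][[z]]$ with a quotient $\Lambda/I_n$, and the ideals $I_n$ tend to zero. Choose the isomorphisms $R^\square_{Q_n}\simeq R_{Q_n}[[z]]$ compatibly with a fixed one for $R^\square_\emptyset$. Choose surjections $R\to R^\square_{Q_n}$ over $R^{\rm loc}$, lifts to $R$ of the maps $\Lambda\to R^\square_{Q_n}$, and bases of the $M_n$ lifting a fixed basis of $M_0$. We obtain continuous $\cO$-algebra homomorphisms
\[
\iota_n\colon\Lambda\to R,\qquad\varphi_n\colon R\twoheadrightarrow R^\square_\emptyset,\qquad
\alpha_n\colon R\to\mathrm M_e\bigl((\Lambda/I_n)[[H]]\bigr),
\]
the last one giving the action on $M_n[[z]]$. The sources are topologically finitely generated, so each has only finitely many continuous homomorphisms to a given finite ring. By a diagonal argument, a subsequence converges to a triple $(\iota,\varphi,\alpha)$, where $\alpha$ takes values in $\mathrm M_e(\Lambda[[H]])$. Let $M=\Lambda[[H]]^e$, with $R$ acting through $\alpha$. The following hold for every $n$, and hence in the limit: $\alpha\iota$ is the scalar action of $\Lambda$; $\varphi$ is surjective and kills the $\iota(y_i)$; and
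\[
M/(y_1,\dots,y_h)M=M_0[[z]],
\]
with $R$ acting on the right-hand side through $\varphi$.

Together with \eqref{eq:fibre}, this proves (a). For (b), let $\fp$ be a minimal prime of $\Supp M(V)$. As $\Lambda\to R/\fp$ is finite and injective, $R/\fp$ has a point above $y=z=0$. This point is in the support of $M(V)/(y)=M_0(V)[[z]]$, so it is global.

For (c), the module $M_n(\sigma)$ is free over $\cO$, and over $\Qbar_p$ it is a sum of eigenspaces for $R_{Q_n}$ attached to eigenforms of weight two. Their level at $v\in S$ is bounded in terms of $N$ and $\sigma$, so their types at $v$ lie in a finite set independent of $n$. An element of $R_v$ that vanishes at all points of these types acts on each framed eigenspace by a power series in $z$ that vanishes at every point. It therefore kills $M_n(\sigma)[[z]]$ for all $n$, and so it kills $M(\sigma)$.
\end{proof}

We fix one such pair $(M,\varphi)$ for each setting.

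\section{The cycles in weight two}\label{sec:two}
Let $v\in S$, and let $\pi_v$ be an irreducible smooth representation of $\GL_2(F_v)$. Define a linear form $f\mapsto\langle f,\pi_v\rangle$ on the locally constant class functions on $H_v$ by
\[
\langle\chi_\sigma,\pi_v\rangle=\dim\Hom_{H_v}(\sigma,\pi_v)\ \text{ if }v\mid p,\qquad
\langle1,\pi_v\rangle=\dim\pi_v^{U_v}\ \text{ if }v\nmid p.
\]
Call such a function $f$ \emph{good} if $v\nmid p$, or if $v\mid p$ and $\langle f,\St\rangle=0$, where $\St$ is the Steinberg representation. This condition will remove the components that (I4) does not cover.

\begin{lem}\label{lem:dense}
Every continuous class function $\chi\colon H_v\to\cO$ is a uniform limit of good functions.
\end{lem}
\begin{proof}
We may assume that $v\mid p$. Reducing $\chi$ modulo $p^a$ and lifting the values gives a locally constant class function $f\equiv\chi\bmod p^a$. So it suffices to approximate $f$. For $m$ large let $H(m)\subset H_v$ be the kernel of $\SL_2(\cO_v)\to\SL_2(\cO_v/v^m)$, and $\delta_m$ its characteristic function. Then $[H_v:H(m)]\delta_m$ is the regular character of $H_v/H(m)$. The orbits of $H(m)$ on $\mathbf P^1(F_v)$ are indexed by $\mathbf P^1(\cO_v/v^m)$, so
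\[
\langle\delta_m,\St\rangle=\frac{\dim\St^{H(m)}}{[H_v:H(m)]}=\frac{q_v^m+q_v^{m-1}-1}{[H_v:H(m)]}.
\]
The numerator is prime to $p$, and the denominator is a power of $p$ that grows with $m$. Hence the good functions $f-\langle f,\St\rangle\langle\delta_m,\St\rangle^{-1}\delta_m$ tend uniformly to $f$.
\end{proof}

For a good function $f$ on $H_v$, define a cycle on $\Spec R_v$, with $E$ large enough, by
\[
\cZ_v(f)=\sum_C\langle f,\pi(x_C)\rangle\,[C].
\]
The sum is over the components $C$, potentially Barsotti--Tate if $v\mid p$, that contain a point $x_C$ with $\pi(x_C)$ infinite-dimensional. Only finitely many types contribute, since a non-zero coefficient bounds the level of $\pi(x_C)$.

The choice of $x_C$ does not matter. Two choices have the same type, and the monodromy is zero for both or for neither: this is (I3)(c) if $v\nmid p$, and the monodromy is zero if $v\mid p$. These data determine the restriction of $\pi(x_C)$ to $\GL_2(\cO_v)$. Indeed, for a principal series they determine the inducing characters on $\cO_v^\times$, and in the other cases they determine the representation up to an unramified twist. Thus \emph{$R_v$, $H_v$ and the map $\cZ_v$ depend only on the local datum at $v$.}

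\begin{prop}\label{prop:two}
Let $f=\prod_{v\in S}f_v$ be a product of good functions, and put $\mathbf D=\Spec\cO[[X_1,\dots,X_g]]$. Then
\[
Z(M,f)=\prod_{v\in S}\cZ_v(f_v)\times[\mathbf D].
\]
\end{prop}
\begin{proof}
Let $\sigma=\bigotimes\sigma_v$ run through the irreducible representations occurring in $f$. For each $v$ choose a quotient $R_v^\circ$ as in Proposition~\ref{prop:patch}(c), which works for all these $\sigma$ and includes the types occurring in $\cZ_v(f_v)$. The $M(\sigma)$ are modules over $R^\circ=(\widehat\bigotimes_vR_v^\circ)[[X_1,\dots,X_g]]$. By (I3), the irreducible components of $\Spec R^\circ$ are the products $C=\prod C_v\times\mathbf D$, and they have dimension $1+3|S|+[F:\Q]+g=d+1$. So both sides of the formula are combinations of the $[C]$.

Call $C$ \emph{automorphic} if it contains a global point $x$ whose underlying deformation is $\rho_\pi$, with $\pi$ of weight two. By Proposition~\ref{prop:patch}(a), (b) and by (I5), only automorphic $C$ occur in $Z(M(\sigma))$.

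Let $C$ be automorphic, with $x$ and $\pi$ as above. By (I1) and (I3)(b), the local ring of $R^\circ[1/p]$ at $x$ is regular. The localization of $M(\sigma)$ there is zero or maximal Cohen--Macaulay, so it is free by the Auslander--Buchsbaum formula. The multiplicity of $C$ in $Z(M(\sigma))$ is therefore the dimension of the fibre at $x$. By Proposition~\ref{prop:patch}(a), (I5) and strong multiplicity one, this is
\[
\dim\Hom_H\bigl(\sigma,(\pi^\infty)^{U^p}\bigr)=\prod_{v\in S}\langle\chi_{\sigma_v},\pi_v\rangle .
\]
By linearity, the coefficient of $C$ in $Z(M,f)$ is $\prod_v\langle f_v,\pi_v\rangle$.

Now let $C$ be arbitrary. If $C_v$ is potentially Barsotti--Tate for every $v\mid p$, then $C$ is automorphic by (I4), and its coefficient is the one claimed. Suppose instead that some $C_v$ with $v\mid p$ is not potentially Barsotti--Tate. We must show that the coefficient is zero, and we may assume that $C$ is automorphic. The smooth point $\rho_\pi|_{G_{F_v}}$ lies on no component other than $C_v$, so it is not potentially crystalline. Then $\pi_v$ is a twist of $\St$. Since $H_v\subset\SL_2(F_v)$, we get $\langle f_v,\pi_v\rangle=\langle f_v,\St\rangle=0$.
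\end{proof}

\section{Exchanging places}\label{sec:exchange}
\begin{defn}
A \emph{family} in a setting is a collection $(V_v,x_v)_{v\in S}$, where $V_v$ is a coefficient module for $H_v$ and $x_v$ is an $\cO$-valued point of $R_v$. It is \emph{supported} if, for some $a\in(\varpi\cO)^g$, the point $((x_v)_v,a)$ of $R$ lies in $\Supp M(\bigotimes_vV_v)$.
\end{defn}
No compatibility between the $V_v$ at different places is required.

\begin{prop}[Exchange]\label{prop:exchange}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For a supported family, $((x_v)_v,a)\in\Supp M(\bigotimes_vV_v)$ for every $a\in(\varpi\cO)^g$.
\item Take two settings, a supported family in each, and places $v\in S$ of the first and $v'\in S'$ of the second at which the local data are identified. Replace the entry of the first family at $v$ by the entry of the second at $v'$. The resulting family is supported in the first setting.
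\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:dense}, the character of an external tensor product of coefficient modules is a uniform limit of products of good functions. For an automorphism $\gamma$ of a ring, a superscript $\gamma$ on a module will mean that the action is composed with $\gamma$.

(a) Let $\gamma$ be a translation $X_i\mapsto X_i+c_i$ of $R$, with $c_i\in\varpi\cO$. The module $M^\gamma$ is $d$-free. The cycles in Proposition~\ref{prop:two} are invariant under $\gamma$, so $Z(M^\gamma,f)=Z(M,f)$ for every product $f$ of good functions. By Proposition~\ref{prop:limit}, the support of $M(\bigotimes V_v)$ is invariant under $\gamma$.

(b) Mark the objects of the second setting with a prime. The module $P=M\hot_\cO M'$ over $(R\hot_\cO R')[[H\times H']]$ is $(d+d')$-free, and
\begin{equation}\label{eq:product}
P(V\otimes V')=M(V)\hot_\cO M'(V').
\end{equation}
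For smooth $V$ and $V'$, the cycle of this module is the product of the cycles of its two factors: products of components are components by (I3), and the multiplicities are generic ranks, which multiply. So for a product $f=\prod_{u\in S\sqcup S'}f_u$ of good functions, Proposition~\ref{prop:two} gives
\[
Z(P,f)=\prod_{u\in S\sqcup S'}\cZ_u(f_u)\times[\mathbf D\times\mathbf D'].
\]
Let $\gamma$ be the involution that interchanges the factors $R_v$ and $R_{v'}$ of the ring, and also the factors $H_v$ and $H_{v'}$ of the group. Then $P^\gamma$ is $(d+d')$-free, and $P^\gamma(W)=P(W^\gamma)^\gamma$ for every coefficient module $W$. Since $\cZ_v=\cZ_{v'}$, the last formula shows that
\[
Z(P^\gamma,f)=\gamma\bigl(Z(P,f\circ\gamma)\bigr)=Z(P,f).
\]
Let $W$ be the tensor product of all the coefficient modules in the two families. Proposition~\ref{prop:limit}, applied to $P$ and $P^\gamma$, gives
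\[
\gamma\bigl(\Supp P(W)\bigr)=\Supp P(W^\gamma).
\]
By \eqref{eq:product}, a fibre of $P(V\otimes V')$ is the tensor product of a fibre of $M(V)$ and a fibre of $M'(V')$. The two supported families therefore give a point $\xi$ of $\Supp P(W)$. The fibre of $P(W^\gamma)$ at $\gamma(\xi)$ is then non-zero, and so is its first tensor factor. This says that the modified family is supported.
\end{proof}

The \emph{family of a regular lift} $r$ is $(V_v(r),r^\natural|_{G_{F_v}})_{v\in S}$. Its entry at $v$ depends only on $r|_{G_{F_v}}$ and $N$.

\begin{cor}\label{cor:criterion}
A regular lift $r$ whose family is supported is modular. Conversely, the family of $r$ is supported if $r\simeq\rho_\pi$ with $(\pi^\infty)^U\ne0$.
\end{cor}
\begin{proof}
The lift $r^\natural$, with the standard basis as frame at each $v\in S$, defines a global point $((r^\natural|_{G_{F_v}})_v,a)$ of $R$. By Proposition~\ref{prop:exchange}(a), the family of $r$ is supported if and only if this particular point lies in $\Supp M(V(r))$. Now apply Proposition~\ref{prop:patch}(a) and Lemma~\ref{lem:classical}.
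\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}
We begin with Theorem~\ref{thm:general}.

\subsection*{Reduction}
By (I2), choose a soluble totally real extension $F_1/F$ of even degree over which $\bar\rho$ is unramified outside $p$, and which is linearly disjoint from the compositum of $F'(\zeta_p)$ with the field cut out by $\bar\rho$. The hypotheses hold for $F_1$ and $F_1F'$, and modularity descends from $F_1$ to $F$. So we may assume that $[F:\Q]$ is even and that $\bar\rho$ is unramified outside $p$.

Choose an eigenform $\pi_0$ over $F$ whose Galois representation $\rho_0$ lifts $\bar\rho$. After conjugating, $\rho$ and $\rho_0$ take values in $\GL_2(\cO)$ and have equal reductions. For each of the finitely many fields $F\subset L\subset F'$ with $\Gal(F'/L)$ soluble, (I2) gives an eigenform $\pi_L$ over $L$ with Galois representation $\rho|_{G_L}$. Choose a multiple $N$ of $p$ such that $\rho$ is unramified outside $N$, and such that $\pi_0$ and all the $\pi_L$ have non-zero vectors fixed by the principal congruence subgroup of level $N$. By (3$'$), the triple $(F,\bar\rho,N)$ and all the triples $(L,\bar\rho|_{G_L},N)$ are settings. By Corollary~\ref{cor:criterion}, the family of $\rho_0$ is supported over $F$, and the family of $\rho|_{G_L}$ is supported over $L$.

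\subsection*{Exchange}
Let $v\in S$, and let $L\subset F'$ be the fixed field of the image of $G_{F_v}$ in $\Gal(F'/F)$. This image is soluble, so $L$ is one of the fields above. Moreover $G_{F_v}\subset G_L$ is a decomposition group at a place $v'$ of $L$ with $L_{v'}=F_v$. With this choice the local data at $v$ and $v'$ coincide, and the entry at $v'$ of the family of $\rho|_{G_L}$ is $(V_v(\rho),\rho^\natural|_{G_{F_v}})$. By Proposition~\ref{prop:exchange}(b), any supported family over $F$ remains supported when its entry at $v$ is replaced by this pair.

Start from the family of $\rho_0$, and make this replacement at each $v\in S$ in turn. The result is the family of $\rho$, which is therefore supported. By Corollary~\ref{cor:criterion}, $\rho$ is modular. This proves Theorem~\ref{thm:general}. \qed

\subsection*{The residual image}
To deduce Theorem~\ref{thm:main}, we check that (3) implies (3$'$). Work over $\overline\F_p$. If $\bar\rho$ were induced from a character, every subgroup of its projective image would be cyclic or dihedral, contrary to (3). By Clifford's theorem, the restriction of $\bar\rho$ to an open normal subgroup of $G_F$ is therefore irreducible or scalar. The restriction to $G_{F'}$ is not scalar, because $G_{F'}$ contains a complex conjugation and $\bar\rho$ is totally odd. So it is irreducible. If the restriction to $G_{F'(\zeta_p)}$ were scalar, then $\bar\rho(G_{F'})$ would be cyclic modulo its centre, hence abelian, which is impossible. Thus $\bar\rho$ is irreducible on $G_{F'(\zeta_p)}$. \qed

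\section{Remarks}
\begin{rem}[Relation with \cite{Die26a}]
Both proofs rest on patching and on the potentially Barsotti--Tate theory. No result of \cite{Die26a} or \cite{Die26b} is used here. Sections~\ref{sec:traces} and~\ref{sec:exchange} take the place of the following steps there: the construction of an auxiliary eigenform; the existence of lifts on prescribed components in arbitrary weight; the potential automorphy theorems of \cite{CEG}; the tensor product transfer to $\GL_4$ and its converse; adequacy and automorphy lifting in dimension four; and the cycles of Serre weights. We never use a potentially semistable lifting ring in a weight other than two. This is why the semistable case needs no separate treatment.
\end{rem}

\begin{rem}[What is not covered]
The argument shows that membership in the support of a patched module is a local condition. It does not show that every regular potentially semistable point satisfies this condition, so hypothesis (2) is still needed. Outside (I4) and (I6), the proof uses only that $p$ is odd.
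\end{rem}

\end{document}
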